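\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rea}{Re}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=4pt}

\begin{document}

\title{A short disproof of Fuchs's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eremenko and Zhang recently showed that an entire function $F$ of any
order $\rho\in(0,1/2)$ can satisfy $\delta(0,F'/F)>0$. We give a short,
self-contained proof of their theorem. A Runge-type approximation with
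positive coefficients produces an infinite product, and $F$ is obtained
from this product by Hermite's interpolation formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Our notation for Nevanlinna theory follows \cite{Hay64}. In particular,
\[
 \delta(0,f)=\liminf_{r\to\infty}\frac{m(r,1/f)}{T(r,f)},
\]
and $M(r,f)$ is the maximum modulus of an entire function $f$.

Fuchs \cite[Problem~22]{Ehr68} expected that zero is never a deficient
value of $f'/f$ when $f$ is transcendental, meromorphic, and of order
below $1$. Goldberg and Korenkov found meromorphic examples to the
contrary of all orders in $[0,1)$, and entire ones of all orders in
$(1/2,1)$; see the account in \cite[Section~1]{EZ26}. The following case
remained open.

\begin{conj}[Fuchs]\label{conj:Fuchs}
If $F$ is a transcendental entire function of order less than $1/2$,
then zero is not a deficient value of $F'/F$.
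\end{conj}

For such $F$, Eremenko, Langley, and Rossi \cite[Corollary~1.10]{ELR94}
bounded the deficiency by $1-\cos\pi\lambda$, where $\lambda$ is the
lower order. Miles and Rossi \cite{MR01} found a further bound for small
orders, and Langley and Rossi \cite[Corollary~1.1]{LR04} settled the case
of zeros accumulating to a ray. Eremenko \cite{Ere09} restated the
problem as one about subharmonic functions that are locally constant on
an open set meeting all circles $|z|=r$. In September 2026, Eremenko and
Zhang constructed such a subharmonic function and refuted
Conjecture~\ref{conj:Fuchs} in the following form.

\begin{thm}[{\cite[Theorem~1.2]{EZ26}}]\label{thm:main}
Let $0<\rho<1/2$. One can find a transcendental entire function $F$ and
positive constants $a,A,B$ for which
\begin{equation}\label{eq:main}
 ar^\rho\le\log M(r,F)\le Ar^\rho,
 \qquad
 m\!\left(r,\frac F{F'}\right)\ge Br^\rho
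\end{equation}
hold for all large $r$. The order and the lower order of $F$ are both
equal to $\rho$, and $\delta(0,F'/F)>0$.
\end{thm}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{thm:main}. The proof in \cite{EZ26}, which is the only
earlier one known to us, builds two positive representing measures on the
boundary of an infinitely perforated domain. An inversion and a
telescoping sum turn them into an exactly flat potential. This potential
is modified by Green functions and then used as the weight in
H\"ormander's $\bar\partial$ estimate \cite{Hor65}. We need none of these
steps. Apart from elementary function theory, we use only Montel's
theorem, the Hahn--Banach and Riesz representation theorems, and the first
fundamental theorem of Nevanlinna.

\medskip
\noindent\textbf{Sketch of the construction.}
We do not look for a flat potential. It is enough to have a potential
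with \emph{wells}: small domains, meeting every circle $|z|=r$, inside
which the potential is lower than on the boundary. This is an open
condition, so it can be achieved by approximation, with finitely many
point masses and their dilates. One separation argument gives the
approximation (Proposition~\ref{prop:runge}). Rounding the masses to
integers gives an infinite product $g$ with the same wells
(Proposition~\ref{prop:product}). Finally, $F$ is the explicit series
\eqref{eq:F}, which interpolates a suitable constant at the zero of $g$
in each well. It is so close to that constant in the well that $F'/F$ is
exponentially small there.

\medskip
\noindent\textbf{Relation to earlier work.}
We keep the following ideas of \cite{EZ26}: to work near the dilates of a
removable set with large radial projection, to obtain positive masses
from removability by normal families and duality, and to make $F$ almost
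constant in the wells of a self-similar potential. The removable set is
Garnett's \cite{Gar70}, and the use of its exponential image goes back to
Hallstrom \cite{Hal74}. We include a proof of Garnett's theorem, so that
nothing is left to a citation. It is his comparison of the pieces of the
set, applied to an extremal function, and we claim no novelty for it. The
proof of Proposition~\ref{prop:runge} adapts the usual duality proof of
Runge's theorem \cite[Chapter~13]{Rud87} to a cone, and the integrals in
\eqref{eq:F} are of the type introduced by Hermite \cite{Her78}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:set} describes the removable set. The approximation
theorem is proved in Section~\ref{sec:runge}, and the potential and the
product are constructed in Section~\ref{sec:potential}.
Section~\ref{sec:entire} contains the proof of Theorem~\ref{thm:main}.

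\section{Conventions and a removable set}\label{sec:set}

Let $\C^*=\C\setminus\{0\}$, and let $B(c,s)$ be the open disk with
center $c$ and radius $s$. Closed curves are oriented counterclockwise.
We fix $\rho$ and put
\[
 q=-e^2,\qquad t=|q|^\rho,\qquad V=B(0,3/2).
\]
The hypothesis on $\rho$ is used only through the inequalities
$1<t<|q|$.

The digits $\calD=\{3-i,\ 1+3i,\ -3+i,\ -1-3i\}$ are the vertices of a
square centered at $0$. For $n\ge0$, define
\[
 \calC_n=\Bigl\{\sum_{k=1}^n d_k4^{-k}:d_k\in\calD\Bigr\},\qquad
 Q_n=\bigcup_{c\in\calC_n}\overline{B(c,2\cdot4^{-n})}.
\]
The digits have modulus $\sqrt{10}$ and mutual distances at least
$\sqrt{20}$. Hence the four disks of $Q_1$ are disjoint and lie in
$B(0,4/3)$. One passes from $Q_n$ to $Q_{n+1}$ by replacing each disk
$c+4^{-n}Q_0$ with $c+4^{-n}Q_1$. It follows that $Q_n$ consists of $4^n$
disjoint disks, and that the sets $Q_n$ decrease to the four-corner
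Cantor set
\[
 Q=\Bigl\{\sum_{k=1}^\infty d_k4^{-k}:d_k\in\calD\Bigr\}.
\]
The part of $Q$ in the disk $c+4^{-n}Q_0$ is $c+4^{-n}Q$. Since the
digits have real parts $\pm1,\pm3$,
\begin{equation}\label{eq:projection}
 \{\Rea c:c\in\calC_n\}
 =\{\text{odd multiples of $4^{-n}$ in $(-1,1)$}\}\qquad(n\ge1).
\end{equation}

\begin{lem}[Garnett]\label{lem:garnett}
A bounded holomorphic function on $V\setminus Q$ extends holomorphically
to $V$.
\end{lem}

\begin{proof}
Let $\calF$ be the class of holomorphic functions on $V\setminus Q$ with
$|f|\le1$, and let $\gamma$ be the circle $|w|=4/3$. For $f\in\calF$,
$n\ge1$, and $c\in\calC_n$, put
\[
 I(f)=\frac1{2\pi i}\int_\gamma f(w)\,dw,\qquad f_c(w)=f(c+4^{-n}w).
\]
Then $f_c\in\calF$. Cauchy's theorem, for the region between $\gamma$ and
the circles $c+4^{-n}\gamma$, gives
\begin{equation}\label{eq:average}
 I(f)=4^{-n}\sum_{c\in\calC_n}I(f_c).
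\end{equation}
Cauchy's formula for the same region gives, for
$z\in B(0,4/3)\setminus Q$,
\begin{equation}\label{eq:cauchy}
 f(z)=\frac1{2\pi i}\int_\gamma\frac{f(w)\,dw}{w-z}
      +\lim_{n\to\infty}4^{-n}\sum_{c\in\calC_n}\frac{I(f_c)}{z-c}.
\end{equation}
Here we replaced $1/(z-w)$ by $1/(z-c)$ on each small circle. For fixed
$z$ the resulting error is $O(4^{-n})$, because the small circles have
total length $8\pi/3$. By \eqref{eq:cauchy}, it suffices to show that
$\alpha=\sup_{\calF}|I|$ is zero.

By Montel's theorem there is $f\in\calF$ with $I(f)=\alpha$. For this
$f$, the average in \eqref{eq:average} forces $I(f_c)=\alpha$ for all
$c$. Take
\[
 z=4^{-\ell}+\sum_{k=1}^\infty(3-i)4^{-k}=4^{-\ell}+1-\frac i3,
 \qquad \ell\ge1.
\]
Then $|z|<4/3$ and $\Rea z>1$, so $z\notin Q$ and $\Rea(z-c)>0$ for all
$c$. Let $1\le k\le\ell\le n$. The points $c\in\calC_n$ whose first digit
different from $3-i$ is in the $k$th place form a proportion
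$3\cdot4^{-k}$ of $\calC_n$. They satisfy
\[
 \Rea(z-c)\ge2\cdot4^{-k},\qquad
 |z-c|\le4^{-\ell}+2\sqrt{10}\sum_{j\ge k}4^{-j}<10\cdot4^{-k},
\]
and hence $\Rea\frac1{z-c}\ge4^k/50$. Summing over $k$, we see that the
limit in \eqref{eq:cauchy} has real part at least $3\alpha\ell/50$. The
other two terms of \eqref{eq:cauchy} stay bounded as $\ell\to\infty$.
Thus $\alpha=0$.
\end{proof}

Since $3/2<\pi/2$, the exponential maps $V$ conformally into the set
\[
 \{z:\Rea z>0,\ e^{-3/2}<|z|<e^{3/2}\}.
\]
Therefore
\begin{equation}\label{eq:disjoint}
 \text{the sets $q^j\exp V$, $j\in\Z$, are pairwise disjoint.}
\end{equation}
Indeed, indices of opposite parity give opposite half-planes, and
distinct indices of the same parity give disjoint annuli. For $N\ge1$, put
\[
 \Omega_N=\C^*\setminus\bigcup_{j\in\Z}q^j\exp Q_N.
\]
We have removed from $\C^*$ a locally finite family of disjoint closed
Jordan domains with smooth boundaries, so $\Omega_N$ is open and
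connected. Also $q\Omega_N=\Omega_N$ and $i\in\Omega_N$, and the domains
$\Omega_N$ increase to
$\Omega_\infty=\C^*\setminus\bigcup_jq^j\exp Q$.

\section{From removability to positive approximation}\label{sec:runge}

Removability enters the construction only through the next lemma.

\begin{lem}\label{lem:liouville}
There is $N\ge1$ with the following property. If $h$ is holomorphic in
$\Omega_N$, $\Rea h\ge0$, and $h(q\zeta)=h(\zeta)/t$, then $h\equiv0$.
\end{lem}

\begin{proof}
Suppose that for every $N$ there is such a function $h_N\not\equiv0$. By
the open mapping theorem $h_N$ has no zeros, so after multiplying by a
positive constant we may assume that $|h_N(i)|=1$. The functions
$f_N=1/(1+h_N)$ satisfy $|f_N|\le1$ and
\[
 |f_N(qi)-f_N(i)|=\frac{1-1/t}{|1+h_N(i)|\,|1+h_N(i)/t|}
 \ge\frac{1-1/t}4>0.
\]
By Montel's theorem, a subsequence converges locally uniformly in
$\Omega_\infty$ to a bounded holomorphic function $f$ with
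$f(qi)\ne f(i)$. Lemma~\ref{lem:garnett}, applied to each function
$f(q^je^w)$, extends $f$ to a bounded holomorphic function on $\C^*$.
Such a function is constant, a contradiction.
\end{proof}

Fix this $N$ from now on, and write
\[
 \Omega=\Omega_N,\qquad K=\exp Q_N,\qquad
 \calC=\calC_N,\qquad \eps=4^{-N}.
\]
For $z,\zeta\in\C^*$ with $z/\zeta\notin\{q^j:j\in\Z\}$, define
\begin{equation}\label{eq:kernels}
 \Phi(z,\zeta)=\sum_{j\in\Z}t^j\log\left|1-\frac z{q^j\zeta}\right|,
 \qquad
 G(z,\zeta)=\sum_{j\in\Z}\frac{t^j}{z-q^j\zeta}.
\end{equation}
The terms are $O(|j|t^j)$ as $j\to-\infty$ and $O((t/|q|)^j)$ as
$j\to+\infty$, so both series converge absolutely and locally uniformly.
With $z=x+iy$, we have
\[
 \Phi_x-i\Phi_y=G,\qquad G(z,q\zeta)=G(z,\zeta)/t.
\]

\begin{prop}\label{prop:runge}
Every function $f$ holomorphic in a neighborhood of $K$ is a uniform
limit on $K$ of finite sums $\sum_\nu m_\nu G(\cdot,\zeta_\nu)$ with
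$m_\nu>0$ and $\zeta_\nu\in\Omega$.
\end{prop}

\begin{proof}
These sums form a convex cone in $C(K)$. If $f$ is not in its closure,
then the Hahn--Banach and Riesz theorems give a complex measure $\sigma$
on $K$ such that
\[
 \Rea\int_Kf\,d\sigma<0,\qquad
 \Rea h\ge0\ \text{ in }\Omega,\quad\text{where }
 h(\zeta)=\int_KG(z,\zeta)\,d\sigma(z).
\]
The function $h$ is holomorphic in $\Omega$ and satisfies
$h(q\zeta)=h(\zeta)/t$. By Lemma~\ref{lem:liouville}, $h\equiv0$.

Enlarge the disks of $Q_N$ slightly, and let $\Gamma\subset\Omega$ be the
image of their boundaries under the exponential, so that $f$ is
holomorphic on and inside $\Gamma$. For $z\in K$, the only pole of
$G(z,\cdot)$ inside $\Gamma$ is $\zeta=z$, by \eqref{eq:disjoint}, and
its residue is $-1$. Fubini's theorem now gives
\[
 0=\frac1{2\pi i}\int_\Gamma f(\zeta)h(\zeta)\,d\zeta=-\int_Kf\,d\sigma,
\]
a contradiction.
\end{proof}

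\section{A discrete potential and its infinite product}
\label{sec:potential}

For $c\in\calC$, $0<s\le2$, and $n\in\Z$, put
\[
 D_c(s)=\exp B(c,s\eps),\qquad D_{n,c}(s)=q^nD_c(s).
\]
The components of $K$ are the sets $\overline{D_c(2)}$. By
\eqref{eq:disjoint}, all the sets $\overline{D_{n,c}(2)}$ are pairwise
disjoint. We make a well in $D_c(2)$ by placing a unit mass at $e^c$ and
using Proposition~\ref{prop:runge} to nearly cancel the field of all
other masses.

\begin{lem}\label{lem:potential}
There is a finite sum $U=\sum_\nu m_\nu\Phi(\cdot,\zeta_\nu)$, with
$m_\nu>0$ and $\zeta_\nu\in\Omega\cup\exp\calC$, such that
\begin{equation}\label{eq:wells}
 \max_{\partial D_c(3/2)}U<\min_{\partial D_c(2)}U\qquad(c\in\calC).
\end{equation}
\end{lem}

\begin{proof}
In a neighborhood of each component $\overline{D_c(2)}$ of $K$, define
\[
 f(z)=\frac1{z(\log z-c)}-\sum_{c'\in\calC}G(z,e^{c'}),
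\]
with the principal branch of the logarithm. The poles at $e^c$ cancel, so
$f$ is holomorphic near $K$. By Proposition~\ref{prop:runge}, choose
$m_\nu>0$ and $\zeta_\nu\in\Omega$ with
$|\sum_\nu m_\nu G(\cdot,\zeta_\nu)-f|<1/20$ on $K$, and set
\[
 U=\sum_\nu m_\nu\Phi(\cdot,\zeta_\nu)+\sum_{c'\in\calC}\Phi(\cdot,e^{c'}).
\]
The function $v(z)=U(z)-\log|\log z-c|$ is harmonic near
$\overline{D_c(2)}$, the singularity at $e^c$ being removable. There
\[
 v_x-iv_y=\sum_\nu m_\nu G(\cdot,\zeta_\nu)-f,
\]
so $|\nabla v|<1/20$ on $\overline{D_c(2)}$. Any two points of this set
are joined in it by a curve of length at most $4\eps e^{3/2}<5$. Hence
the oscillation of $v$ on it is at most $1/4$. Since
$U=v+\log(s\eps)$ on $\partial D_c(s)$ and $\log(4/3)>1/4$, we obtain
\eqref{eq:wells}.
\end{proof}

\begin{prop}\label{prop:product}
There are an entire function $g$ having zeros, with
$\log M(r,g)=O(r^\rho)$, and positive numbers $\eta$ and $b_{n,c}$ such
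that, for all large $n$ and all $c\in\calC$,
\begin{equation}\label{eq:gap}
 |g|\ge b_{n,c}\,e^{\eta t^n}\ \text{ on }\partial D_{n,c}(2),\qquad
 |g|\le b_{n,c}\,e^{-\eta t^n}\ \text{ in }D_{n,c}(3/2).
\end{equation}
\end{prop}

\begin{proof}
With $m_\nu$ and $\zeta_\nu$ as in the statement of
Lemma~\ref{lem:potential}, put
\[
 g(z)=\prod_\nu\prod_{j\in\Z}
      \left(1-\frac z{q^j\zeta_\nu}\right)^{\lfloor m_\nu t^j\rfloor}.
\]
The exponents vanish for large negative $j$, and $t<|q|$, so $g$ is
entire. For $|z|\le|q|^n$,
\[
 \log|g(z)|\le t^n\sum_\nu\sum_{j\in\Z}m_\nu t^j
       \log\left(1+\frac1{|q^j\zeta_\nu|}\right)=Ct^n,
\]
where $C<\infty$ does not depend on $n$. Thus $\log M(r,g)=O(r^\rho)$.
Next,
\[
 \frac{\log|g(q^nz)|}{t^n}
 =\sum_\nu\sum_{j\in\Z}\frac{\lfloor m_\nu t^{n+j}\rfloor}{t^n}
    \log\left|1-\frac z{q^j\zeta_\nu}\right|.
\]
The coefficients on the right are at most $m_\nu t^j$ and tend to
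$m_\nu t^j$ as $n\to\infty$. By dominated convergence, the sum tends to
$U(z)$ uniformly on the curves $\partial D_c(3/2)$ and $\partial D_c(2)$,
which contain none of the points $q^j\zeta_\nu$. By \eqref{eq:wells}, we
can choose real numbers $\beta_c$ and $\eta>0$ with
\[
 \max_{\partial D_c(3/2)}U<\beta_c-\eta,\qquad
 \beta_c+\eta<\min_{\partial D_c(2)}U\qquad(c\in\calC).
\]
Then \eqref{eq:gap} holds for large $n$ with $b_{n,c}=\exp(\beta_ct^n)$;
for the second inequality, use the maximum principle.
\end{proof}

\section{From the product to the counterexample}\label{sec:entire}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g$, $\eta$, and $b_{n,c}$ from Proposition~\ref{prop:product}, and
fix a zero $z_0$ of $g$. Write $\Gamma_{n,c}=\partial D_{n,c}(2)$. Choose
$n_0$ so large that, for $n\ge n_0$ and $c\in\calC$,
\begin{enumerate}
\item the inequalities \eqref{eq:gap} hold, and
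$z_0\notin\overline{D_{n,c}(2)}$;
\item the three curves $\partial D_{n,c}(s)$, $s=5/4,\,3/2,\,2$, are at
distance greater than $1$ from one another.
\end{enumerate}
Define a complex measure $\tau$ on the union of the curves
$\Gamma_{n,c}$, $n\ge n_0$, by
\[
 d\tau(\zeta)=\frac{b_{n,c}\,d\zeta}{2\pi i\,g(\zeta)}
 \quad\text{on }\Gamma_{n,c}.
\]
By \eqref{eq:gap}, $|\tau|(\Gamma_{n,c})=O(|q|^ne^{-\eta t^n})$.
Increasing $n_0$, we may assume that $\tau$ has total variation at most
$1/2$.

\medskip
\noindent\textbf{Definition and growth of $F$.}
Put
\begin{equation}\label{eq:F}
 F=\sum_{n\ge n_0}\sum_{c\in\calC}F_{n,c},\qquad
 F_{n,c}(z)=\int_{\Gamma_{n,c}}\frac{g(\zeta)-g(z)}{\zeta-z}\,d\tau(\zeta).
\end{equation}
Each $F_{n,c}$ is entire. For $z\notin\Gamma_{n,c}$, Cauchy's formula
gives
\begin{equation}\label{eq:hermite}
 F_{n,c}(z)=b_{n,c}\,\mathbf 1_{D_{n,c}(2)}(z)
   +g(z)\int_{\Gamma_{n,c}}\frac{d\tau(\zeta)}{z-\zeta},
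\end{equation}
where $\mathbf 1_D$ is the indicator function of $D$.

Let $|z|\le r$. If $\overline{D_{n,c}(2)}$ lies in $|\zeta|\ge r+1$, then
\eqref{eq:hermite} gives $|F_{n,c}(z)|\le M(r,g)\,|\tau|(\Gamma_{n,c})$.
Otherwise it lies in $|\zeta|\le e^3(r+1)$, and the difference quotient
in \eqref{eq:F} has modulus at most $M(e^3(r+1),g')$. Hence the series
\eqref{eq:F} converges locally uniformly, $F$ is entire, and
\[
 M(r,F)\le M(r,g)+M(e^3(r+1),g').
\]
By Cauchy's estimate for $g'$, there is $A>0$ with
$\log M(r,F)\le Ar^\rho$ for large $r$.

\medskip
\noindent\textbf{The logarithmic derivative in the wells.}
Let $n\ge n_0$ and $z\in D_{n,c}(3/2)$. By (ii), the distance from $z$ to
the complement of $D_{n,c}(2)$, and hence to the support of $\tau$,
exceeds $1$. Summing \eqref{eq:hermite} and using \eqref{eq:gap}, we get
\[
 |F(z)-b_{n,c}|\le\tfrac12|g(z)|\le\tfrac12b_{n,c}\,e^{-\eta t^n}.
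\]
If $z\in D_{n,c}(5/4)$, this bound holds throughout $B(z,1)$, by (ii).
Therefore $|F(z)|\ge\frac12b_{n,c}$, and Cauchy's estimate gives
$|F'(z)|\le\frac12b_{n,c}\,e^{-\eta t^n}$. Thus
\begin{equation}\label{eq:small}
 \left|\frac{F'}F\right|\le e^{-\eta t^n}\quad\text{in }D_{n,c}(5/4).
\end{equation}
In particular, $F\not\equiv0$. On the other hand, $F(z_0)=0$ by (i) and
\eqref{eq:hermite}. So $F$ is not constant.

\medskip
\noindent\textbf{The estimate on every circle.}
Given a large $r$, write $\log r=2n+x$ with $n\ge n_0$ and $|x|\le1$. By
\eqref{eq:projection}, some $c\in\calC$ satisfies $|x-\Rea c|\le\eps$.
The line $\Rea w=x$ then meets $B(c,5\eps/4)$ in a segment of length at
least $3\eps/2$. The map $w\mapsto q^ne^w$ takes this segment to an arc
of $|z|=r$ that lies in $D_{n,c}(5/4)$ and has angular measure at least
$3\eps/2$. Since $t^n\ge(r/e)^\rho$, inequality \eqref{eq:small} yields
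\[
 m\!\left(r,\frac F{F'}\right)\ge Br^\rho,\qquad
 B=\frac{3\eps\eta}{4\pi e^\rho}.
\]

\medskip
\noindent\textbf{Lower growth and deficiency.}
The first fundamental theorem, $T(r,1/f)=T(r,f)+O(1)$, and Cauchy's
estimate $M(r,F')\le M(r+1,F)$ give
\[
\begin{aligned}
 Br^\rho\le m\!\left(r,\frac F{F'}\right)
 &\le T\!\left(r,\frac{F'}F\right)+O(1)
 \le T(r,F')+T(r,F)+O(1)\\
 &\le2\log M(r+1,F)+O(1).
\end{aligned}
\]
Hence \eqref{eq:main} holds with $a=B/3$. It follows that $F$ is
transcendental, of order and lower order $\rho$. The same chain of
inequalities shows that $T(r,F'/F)\le3Ar^\rho$ for large $r$, and so
$\delta(0,F'/F)\ge B/(3A)>0$.
\end{proof}

\end{document}
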